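\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\ag}{\mathfrak{a}} \nc{\rg}{\mathfrak{r}}
\nc{\ngo}{\mathfrak{n}} \nc{\ug}{\mathfrak{u}} \nc{\sog}{\mathfrak{so}}
\nc{\sug}{\mathfrak{su}} \nc{\spg}{\mathfrak{sp}} \nc{\slg}{\mathfrak{sl}}
\nc{\glg}{\mathfrak{gl}} \nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\ip}{\langle\cdot,\cdot\rangle}
\nc{\unm}{\tfrac{1}{2}} \nc{\unc}{\tfrac{1}{4}}
\nc{\ad}{\operatorname{ad}} \nc{\tr}{\operatorname{tr}}
\nc{\Id}{\operatorname{Id}} \nc{\ric}{\operatorname{ric}}
\nc{\Diag}{\operatorname{Diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
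\newtheorem{example}[theorem]{Example}

\title[Negative Ricci curvature on semidirect products]{A short proof of Will's theorems on non-solvable Lie groups with negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of C.~Will on inner products of negative Ricci curvature on semidirect products $(\ag\oplus\rg)\ltimes\ngo$, where $\ag$ is abelian, $\rg$ is semisimple and $\ngo$ is nilpotent. It rests on two observations: the curvature only has to be checked on $\ag\oplus\rg$, and the Killing form is non-negative on the elements that act by triangular matrices. No roots, degenerations or invariant inner products on $\ngo$ are used, and compact and non-compact Levi factors are handled together. In particular, $(\RR\Id\oplus\rg)\ltimes V$ admits negative Ricci curvature for every non-zero semisimple subalgebra $\rg\subset\glg(V)$.
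\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper concerns left-invariant metrics of negative Ricci curvature on the Lie groups studied by Will in \cite{W1,W2}. Those were the first examples outside the semisimple case (see \cite{DLM}) and the solvable case (see \cite{NN}). A survey of the subject can be found in \cite{survey}.

The main theorem of \cite{W2}, Theorem 3.3 there, deals with a compact semisimple Lie algebra $\ug$ and a real representation $V$, on which an extra central element $Z$ acts as the identity. It says that $(\RR Z\oplus\ug)\ltimes V$ has an inner product of negative Ricci curvature if $V$ splits in a certain way under the root vectors. The proof degenerates the Lie algebra to a solvable one, computes the Ricci operator of the limit, and perturbs the inner product. The hypotheses are then verified type by type for the polynomial representations of the classical algebras. Further arguments treat non-abelian nilradicals and non-compact Levi factors.

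We obtain all these results by one method. Throughout,
\begin{equation}\label{setting}
\ggo=(\ag\oplus\rg)\ltimes\ngo
\end{equation}
is a finite-dimensional real Lie algebra in which $\rg$ is semisimple or zero, $[\ag,\ag\oplus\rg]=0$ and $\ngo\ne0$ is nilpotent. We write $\pi(X)=\ad X|_\ngo$ for $X\in\ag\oplus\rg$.

\begin{theorem}\label{main}
Let $\ggo$ be as in \eqref{setting}, and suppose that
\begin{enumerate}
\item for some $Z\in\ag$, $\pi(Z)$ is diagonalizable with positive real eigenvalues,
\item $\pi|_\rg$ is injective,
\item $\pi(A)$ is not nilpotent for any non-zero $A\in\ag$.
\end{enumerate}
Then $\ggo$ has an inner product of negative Ricci curvature.
\end{theorem}

Condition (3) is automatic if $\ag=\RR Z$. Theorem \ref{main} contains Theorems 1.1, 1.2 and 3.3 and Proposition 4.7 of \cite{W2}, as we check in Section \ref{examples}. The remaining result announced there, \cite[Theorem 1.3]{W2}, is contained in the next statement, which takes only a few more lines.

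\begin{theorem}\label{second}
Let $\ggo$ be as in \eqref{setting}, and suppose that
\begin{enumerate}
\item for some $Z\in\ag$, $\pi(Z)$ is normal for an inner product on $\ngo$ and its eigenvalues have positive real part,
\item for each non-zero $A\in\ag$, some eigenvalue of $\pi(A)$ has non-zero real part,
\item $\rg$ has an inner product of negative Ricci curvature.
\end{enumerate}
Then $\ggo$ has an inner product of negative Ricci curvature.
\end{theorem}

Will's results have been extended since. E.~Lauret and Will \cite{LW} verified her hypotheses for all but finitely many complex irreducible representations of each compact simple $\ug$. The closest work to ours is that of Li \cite{Li}. His Theorem 1.1 contains Theorem \ref{second}, and it contains Theorem \ref{main} whenever $\rg$ is the sum of a compact ideal, a Ricci negative ideal and copies of $\slg(2,\RR)$. It also covers cases that we do not, such as non-diagonalizable $\pi(Z)$. The proof goes through two degenerations, a deformation along the weight planes of a Cartan subalgebra, another deformation for the split factors, and a perturbation.

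For $(\RR Z\oplus\ug)\ltimes V$ with $\ug$ compact and $Z$ acting as a scalar, Li also gives an explicit metric. He points out that existence in this case follows from Araujo's formulas for the blocks of the Ricci tensor, by choosing an anisotropic inner product on $V$ and then rescaling $Z$ (see \cite[\S1]{Li}). This is the shortest earlier route known to us. Our metrics come from the same two moves, for which we claim no credit; the rescaling goes back to Heintze \cite{H}. What we simplify is the proof that each move works.

\begin{itemize}
\item Rescaling $Z$ changes the Ricci form by a multiple of a semidefinite form with kernel $\ag\oplus\rg$ (Lemma \ref{shorten}). So the curvature along $\ngo$ and its mixed terms are never computed. The block formulas \cite[(2.2)]{Li} are not needed, and neither is the degeneration that makes $\ngo$ abelian.
\item On $\ag\oplus\rg$, only the Killing form can contribute positive curvature. Where it does, $\pi(X)$ is not triangular, so its norm tends to infinity when a basis of $\ngo$ is stretched. This replaces estimates based on skew-symmetry, such as \cite[Lemma 4.2]{Li}. It requires no invariant inner product, no torus and no compactness.
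\end{itemize}

For compact $\rg$, the only result we quote is the general formula for the Ricci curvature of a metric Lie algebra. For arbitrary $\rg$ we also use the existence of a Cartan involution. The same proof then reaches Levi factors that are not covered by the theorems of \cite{W2} or by \cite[Theorem 1.1]{Li}, for instance $\slg(2,\CC)$.

\section{Preliminaries and notation}

\subsection{The Ricci form}

Consider a Lie algebra with an inner product $\ip$ and an orthonormal basis $\{e_i\}$. Let $B$ be its Killing form and $H$ its mean curvature vector, defined by $\la H,X\ra=\tr\ad X$. By \cite[Corollary 7.38]{B}, the Ricci curvature is the quadratic form
\begin{equation}\label{ricci}
\ric(X)=-\unm\sum_i|[X,e_i]|^2+\unc\sum_{i,j}\la[e_i,e_j],X\ra^2-\unm B(X,X)-\la[H,X],X\ra.
\end{equation}
For an operator $T$ on a Euclidean space we put $|T|^2=\tr T^tT$.

A semisimple Lie algebra $\rg$ has a Cartan involution, that is, an involutive automorphism $\theta$ such that $\la Y,Y'\ra=-B_\rg(Y,\theta Y')$ is an inner product (see \cite[Corollary 6.18]{Kn}). If $\rg$ is compact, then $\theta=\Id$. The map $\theta$ is orthogonal, and the invariance of $B_\rg$ gives
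$$
(\ad Y)^t=-\ad\theta Y,\qquad \la[e_i,e_j],Y\ra=\la[\theta Y,e_i],\theta e_j\ra.
$$
The two sums in \eqref{ricci} are therefore $|\ad Y|^2=|Y|^2$ and $|\ad\theta Y|^2=|Y|^2$. As $\rg$ is unimodular, its Ricci form for this inner product is
\begin{equation}\label{cartan}
\ric_\rg(Y)=-\unc|Y|^2-\unm B_\rg(Y,Y).
\end{equation}

\subsection{Quadratic forms}

The following easy case of Finsler's lemma \cite{F} will be used twice.

\begin{lemma}\label{finsler}
Let $p,q$ be quadratic forms on a Euclidean space, with $p\ge0$. If $q(X)<0$ whenever $p(X)=0$ and $X\neq0$, then $q-cp$ is negative definite for all large $c$.
\end{lemma}

\begin{proof}
The open sets $\{q-cp<0\}$ increase with $c$ and cover the unit sphere. By compactness, one of them contains it.
\end{proof}

\section{Ricci negative inner products}\label{proof}

We first see what happens when the mean curvature direction is shortened.

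\begin{lemma}\label{shorten}
Consider a metric Lie algebra such that $H\ne0$, $\ad H$ is normal and $p(X):=\la[H,X],X\ra\ge0$ for all $X$. If $\ric(X)<0$ whenever $p(X)=0$ and $X\ne0$, then the Lie algebra has an inner product of negative Ricci curvature.
\end{lemma}

\begin{proof}
Take an orthonormal basis with $e_1=H/|H|$. For $s>0$, let $\ric_s$ be the Ricci form of the inner product that makes $\{se_1,e_2,e_3,\dots\}$ orthonormal. Its mean curvature vector is $s^2H$. Every bracket is orthogonal to $H$, so the inner product of a bracket with any vector does not depend on $s$. Thus the terms of \eqref{ricci} that contain $e_1$ or $H$ get multiplied by $s^2$, and the others do not change. By normality, the former add up to
$$
-\unm|(\ad e_1)X|^2+\unm|(\ad e_1)^tX|^2-p(X)=-p(X).
$$
Hence $\ric_s=\ric-(s^2-1)p$, and Lemma \ref{finsler} applies.
\end{proof}

Now let $\ggo$ and $Z$ be as in either theorem. Since $\tr\pi(Z)>0$, we can fix an inner product on $\ag$ for which $Z$ is orthogonal to $\{A\in\ag:\tr\pi(A)=0\}$.

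\begin{definition}
An inner product on $\ggo$ is \emph{adapted} if it extends the one fixed on $\ag$, the subspaces $\ag$, $\rg$, $\ngo$ are mutually orthogonal, and $\pi(Z)$ is normal.
\end{definition}

\begin{lemma}\label{reduce}
For an adapted inner product and $X=A+Y$, with $A\in\ag$ and $Y\in\rg$,
\begin{equation}\label{block}
\ric(X)=\ric_\rg(Y)-\unm\tr\pi(X)^2-\unm|\pi(X)|^2.
\end{equation}
If this form is negative definite on $\ag\oplus\rg$, then $\ggo$ has an inner product of negative Ricci curvature.
\end{lemma}

\begin{proof}
The functional $\tr\ad$ vanishes on $\rg=[\rg,\rg]$ and on the nilpotent ideal $\ngo$. So $H$ is a positive multiple of $Z$, and $[H,X]=0$. The operator $\ad X$ is block diagonal, with blocks $0$, $\ad_\rg Y$ and $\pi(X)$. A bracket with an entry in $\ag$ or $\ngo$ lies in $\ngo$ and is thus orthogonal to $X$. Therefore \eqref{ricci} reduces to \eqref{block}.

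The operator $\ad H$ vanishes on $\ag\oplus\rg$. On $\ngo$ it is normal with eigenvalues of positive real part, so its symmetric part is positive definite there. Hence Lemma \ref{shorten} applies, with $\{p=0\}=\ag\oplus\rg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Give $\rg$ the inner product of \eqref{cartan}. Take any basis $v_1,\dots,v_d$ of $\ngo$ consisting of eigenvectors of $\pi(Z)$, and declare it orthogonal with
$$
|v_i|=t^i,\qquad t\ge1.
$$
This defines an adapted inner product for every $t$. If $(x_{ij})$ is the matrix of $\pi(X)$ in the basis $\{v_i\}$, then $|\pi(X)|^2=\sum_{i,j}t^{2(i-j)}x_{ij}^2$. Also, $B(X,X)=B_\rg(Y,Y)+\tr\pi(X)^2$ for $X=A+Y$. So \eqref{cartan} and \eqref{block} give
$$
\ric(X)\le q(X)-\tfrac{t^2}{2}\sum_{i>j}x_{ij}^2,\qquad\text{where}\quad q(X)=-\unc|Y|^2-\unm B(X,X).
$$
Neither $q$ nor the $x_{ij}$ depend on $t$. By Lemmas \ref{finsler} and \ref{reduce}, it suffices to show that $q(X)<0$ when $X\ne0$ and $(x_{ij})$ is upper triangular.

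In that case $\pi(X)$ has real eigenvalues. By (2), $\pi$ identifies $\ad X|_\rg$ with a restriction of the operator $[\pi(X),\cdot\,]$ on $\glg(\ngo)$, whose eigenvalues are the real numbers $x_{ii}-x_{jj}$. All the eigenvalues of $\ad X$ are thus real, and $B(X,X)\ge0$. This gives $q(X)<0$ if $Y\ne0$. If $Y=0$, one of the eigenvalues is non-zero by (3), so $B(X,X)>0$ and again $q(X)<0$.
\end{proof}

\section{Explicit examples}\label{examples}

In this section we deduce the statements of \cite{W2} from Theorem \ref{main}. Essentially, the only thing to check is faithfulness.

\subsection{Compact Levi factors}

Let $\ug\neq 0$ be compact semisimple. As in \cite{W2}, write $X^\alpha=X_\alpha-X_{-\alpha}\in\ug$ for each positive root $\alpha$, where the $X_{\pm\alpha}$ are suitably normalized root vectors of $\ug^\CC$.

\begin{corollary}\label{compact}
Let $(V,\pi)$ be a real representation of $\ug$ such that $\pi(X^\alpha)\ne0$ for every positive root $\alpha$. Then $(\RR Z\oplus\ug)\ltimes V$, with $[Z,\ug]=0$ and $\ad Z|_V=\Id$, has an inner product of negative Ricci curvature.
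\end{corollary}

\begin{proof}
A non-zero ideal of $\ug^\CC$ is a sum of simple ideals, so it contains $X_{\pm\alpha}$ for some $\alpha$. Hence $\ker\pi=0$, and Theorem \ref{main} applies.
\end{proof}

Hypothesis ii) of \cite[Theorem 3.3]{W2} requires each $\pi(X^\alpha)$ to be non-zero on a certain subspace $V_1\subset V$. That theorem therefore follows from Corollary \ref{compact}, and its other conditions on $V$ can be omitted.

\begin{corollary}[{\cite[Theorem 1.2]{W2}}]
Let $\ggo=(\RR Z\oplus\sug(2))\ltimes\ngo$ be as in \eqref{setting}. If $\sug(2)$ acts non-trivially on $\ngo$, and $Z$ acts by a positive scalar on each irreducible summand, then $\ggo$ has an inner product of negative Ricci curvature.
\end{corollary}

\begin{proof}
The operator $\pi(Z)$ is diagonalizable with positive eigenvalues, and $\pi|_{\sug(2)}$ is injective because $\sug(2)$ is simple.
\end{proof}

\begin{remark}
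For compact $\rg$, condition (2) of Theorem \ref{main} is also necessary, since a non-zero compact semisimple ideal rules out negative Ricci curvature (see \cite[Lemma 2.2]{Li}).
\end{remark}

\begin{example}
For $(\RR Z\oplus\sog(3))\ltimes\RR^3$, with the standard basis $\{v_i\}$ and $Y=(y_{ij})$, formula \eqref{block} reads
$$
\ric(aZ+Y)=-3a^2+\unm\sum_{i>j}\bigl(1-(t^{i-j}-t^{j-i})^2\bigr)y_{ij}^2,
$$
so $t=2$ is enough. Put $Y_{ij}=E_{ij}-E_{ji}$ and shorten $Z$ to length $\unm$. In the basis $\{Z,Y_{21},Y_{32},Y_{31},v_1,v_2,v_3\}$, the Ricci operator given by \eqref{ricci} is
$$
\Diag\left(-12,-\tfrac{5}{16},-\tfrac{5}{16},-\tfrac{209}{64},-\tfrac{1083}{64},-12,-\tfrac{453}{64}\right).
$$
\end{example}

\subsection{Polynomial representations}

Let $\mathcal P_n(\CC^r)$ be the space of complex homogeneous polynomials of degree $n$ in $r$ variables, regarded as a real vector space. The next result contains \cite[Theorem 1.1 and Proposition 4.7]{W2}, where $n\ge2$.

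\begin{corollary}
Let $m\ge2$ and $n\ge1$. Let $\mathfrak s$ be one of $\sug(m)$, $\sog(m)$, $\slg(m,\RR)$ with $r=m$, or $\spg(m)$ with $r=2m$. Then $(\RR Z\oplus\mathfrak s)\ltimes\mathcal P_n(\CC^r)$, where $Z$ commutes with $\mathfrak s$ and acts as the identity on polynomials, has an inner product of negative Ricci curvature.
\end{corollary}

\begin{proof}
Suppose that $Y\in\glg(r,\CC)$ acts trivially. Then $0=Y\cdot\ell^n=n\ell^{n-1}(Y\cdot\ell)$ for every linear form $\ell$, so $Y=0$. Theorem \ref{main} thus applies with $\ag=\RR Z$ and $\rg=\mathfrak s$, except when $\mathfrak s=\sog(2)=\RR J$, which is abelian. In that case take $\ag=\RR Z\oplus\RR J$ and $\rg=0$. With $J$ the standard generator, $aZ+bJ$ multiplies $(x_1+\mathbf{i}x_2)^n$ by $a\pm\mathbf{i}nb$, so (3) holds.
\end{proof}

\subsection{Other Levi factors}

By Theorem \ref{main}, $(\RR\Id\oplus\rg)\ltimes V$ has an inner product of negative Ricci curvature for every non-zero semisimple $\rg\subset\glg(V)$. One example is the $11$-dimensional real Lie algebra $(\RR\Id\oplus\slg(2,\CC))\ltimes\CC^2$. Its Levi factor has no such inner product, by \cite[Theorem 1.1]{DeL}, so neither \cite[Theorem 1.3]{W2} nor \cite[Theorem 1.1]{Li} applies to it.

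\section{A Levi factor with negative Ricci curvature}

When $\rg$ is already Ricci negative, there is no need to stretch $\ngo$.

\begin{proof}[Proof of Theorem \ref{second}]
Take the adapted inner product given by (1) on $\ngo$ and by (3) on $\rg$. For $X=A+Y$, formula \eqref{block} can be written as
$$
\ric(X)=\ric_\rg(Y)-\unc|\pi(X)+\pi(X)^t|^2.
$$
This is negative if $Y\ne0$. It is also negative if $Y=0$ and $A\ne0$, since $\pi(A)$ is not skew-symmetric by (2). Lemma \ref{reduce} concludes the proof.
\end{proof}

\begin{remark}
In \cite[Theorem 1.3]{W2} it is further assumed that every $\pi(A)$ is normal and that the inner product on $\rg$ makes a Cartan decomposition orthogonal. Those conditions serve there to control the block on $\ngo$ and the mixed terms of the Ricci operator, which the proof above does not examine.
\end{remark}

\end{document}
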